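\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}
\newcommand{\eps}{\epsilon}
\newcommand{\e}{\mathbf e}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}}

\begin{document}

\title[Bilinear multipliers near a hypersurface]{Sharp bounds for bilinear multipliers supported near a hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study bilinear multipliers on $\R^d$ whose symbol lives in the $\eps$-neighborhood of a hypersurface of $\R^{2d}$ and varies at scale $\eps$. Bernicot and Germain considered $d=1$. If the Gaussian curvature does not vanish, we find the exact order of the largest operator norm, in the whole sub-H\"older range of exponents, when $d\ge4$, and also when $d=3$ and the hypersurface is convex. The formula fails without these restrictions. For $d=2$ we find the optimal power of $\eps$ for every closed hypersurface with non-vanishing curvature; it depends on the projections of three curves. Optimal bounds for non-characteristic and for arbitrary hypersurfaces are also given, with applications to the bilinear restriction-extension and Bochner-Riesz problems.
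\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The question}

To a symbol $m$ on $\R^d\times\R^d$ one associates the operator
$$
B_m(f,g)(x)=\iint e^{ix\cdot(\xi+\eta)}m(\xi,\eta)\widehat f(\xi)\widehat g(\eta)\,d\xi\,d\eta .
$$
Bernicot and Germain \cite{BG} estimated $B_m$ for $d=1$ and $m$ concentrated near a curve. Our purpose is to remove the restriction $d=1$.

Throughout, $\Gamma$ is a compact subset, with non-empty relative interior, of a smooth hypersurface of $\R^{2d}$. We write $\phi$ for a local signed distance to this hypersurface, and $\Gamma_\eps$ for the $\eps$-neighborhood of $\Gamma$. We call $\Gamma$ \emph{closed} if it is a compact hypersurface without boundary.

\begin{df}
The class $\mathcal M^\Gamma_\eps$ consists of the smooth symbols supported in $\Gamma_\eps$ such that $|\partial^\gamma m|\le\eps^{-|\gamma|}$ for $|\gamma|\le2d+1$. We set
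$$
\A_\eps=\sup_{m\in\mathcal M_\eps^\Gamma}\|B_m\|_{L^p\times L^q\to L^{r'}} .
$$
\end{df}

\noindent{\bf Question:} {\it Given $\Gamma$ and $(p,q,r)$, what is the size of $\A_\eps$ as $\eps\to0$?}

\medskip
As in \cite{BG}, we always assume
\begin{equation}\label{sub}
1\le p,q,r\le\infty,\qquad \frac1p+\frac1q+\frac1r\ge1 .
\end{equation}
Requiring more derivatives in the definition would change none of the results.

\subsection{Known results}

For $d=1$, the paper \cite{BG} treats three geometries: non-characteristic curves, curves with non-vanishing curvature, and arbitrary curves. Its bounds are optimal in large parts of the range \eqref{sub}.

For $d\ge2$, most results on symbols singular along a hypersurface concern the Bochner-Riesz means of the ball; see Bernicot, Grafakos, Song and Yan \cite{BGSY} and Jeong, Lee and Vargas \cite{JLV}. They rely on the radial form of the symbol, which is not available in $\mathcal M^\Gamma_\eps$. Symbols with no such structure were studied by Grafakos, He and Slav\'ikov\'a \cite{GHS} and by Kato, Miyachi and Tomita \cite{KMT}. The latter showed that boundedness on $L^2\times L^2$ amounts to a weighted convolution inequality. For $p=q=r=2$, the $L^4$ criterion of these papers gives $\A_\eps\lesssim\eps^{1/4}$, and the Cauchy-Schwarz inequality gives $\eps^{1/2}$ (compare \cite[Section 2.2]{BGSY}).

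The best one can hope for at this point is $\A_\eps\lesssim\eps$, that is,
\begin{equation}\label{trace}
\int_\Gamma|F(\xi)\,G(\eta)\,H(\xi+\eta)|\,d\sigma_\Gamma\lesssim\|F\|_{L^2}\|G\|_{L^2}\|H\|_{L^2}.
\end{equation}
Estimates of this kind for particular dispersion relations are found in Tao \cite{Tao}. If $\nabla_\xi\phi$ and $\nabla_\eta\phi$ are independent, \eqref{trace} follows from the nonlinear Loomis-Whitney inequality of Bennett, Carbery and Wright \cite{BCW}; see also \cite{BHT,BB,KS}. This transversality fails somewhere on every closed hypersurface. The main point of the present paper is that curvature can replace it.

\subsection{Results}

Write $(p_1,p_2,p_3)=(p,q,r)$ and
$$
\alpha_i=\min\Big(\frac12,1-\frac1{p_i}\Big),\quad |\alpha|=\sum_i\alpha_i,\quad \alpha_*=\max_i\alpha_i,\quad
\Delta=\sum_i\Big(\frac12-\frac1{p_i}\Big)_+ .
$$
The three frequencies $\xi_1=\xi$, $\xi_2=\eta$, $\xi_3=-\xi-\eta$ play symmetric roles. Let $\pi_i(\xi,\eta)=\xi_i$.

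\begin{df}
A point of $\Gamma$ is \emph{characteristic of type $i$} if the tangent space there contains $\ker\pi_i$. The set of these points is $C_i$, and $\Gamma$ is \emph{non-characteristic} if the three sets $C_i$ are empty. A point is \emph{transversal} if $\nabla_\xi\phi$ and $\nabla_\eta\phi$ are linearly independent there.
\end{df}

\subsubsection{Non-characteristic hypersurfaces}

\begin{thm}\label{thnc}
If $\Gamma$ is non-characteristic, then $\A_\eps\lesssim\eps^{1-d\Delta-(|\alpha|-1)_+}$, and this order is attained by a piece of hyperplane. If all the points of $\Gamma$ are transversal, then $\A_\eps\sim\eps^{1-d\Delta}$.
\end{thm}

\subsubsection{Hypersurfaces with non-vanishing curvature}

The next theorem is our main result. It allows characteristic points, covers all of \eqref{sub} including the endpoints, and has no logarithmic loss.

\begin{thm}\label{thmain}
Assume that the Gaussian curvature of $\Gamma$ does not vanish, and that either $d\ge4$, or $d=3$ and the second fundamental form of $\Gamma$ is definite. Then
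$$
\A_\eps\sim\eps^{1-d\Delta}.
$$
\end{thm}

A closed hypersurface with non-vanishing curvature has a definite second fundamental form, so all such hypersurfaces are covered when $d\ge3$. The next two theorems show that the restrictions on $d$ cannot be relaxed.

\begin{thm}\label{th3}
Let $d=3$ and $p,q,r\ge2$. If the Gaussian curvature of $\Gamma$ does not vanish, then $\A_\eps\lesssim\eps^{7/8-3\Delta}|\log\eps|^2$. There is such a $\Gamma$ for which $\A_\eps\gtrsim\eps^{7/8-3\Delta}$.
\end{thm}

Now let $d=2$, and let $\Gamma$ be closed with non-vanishing curvature. Each $C_i$ is then a non-empty smooth curve. For $i\ne j$, we call the pair $(i,j)$ \emph{singular} if the restriction of $\pi_j$ to $C_i$ fails to be an immersion at some point. Denoting the third index by $k$, set
\begin{equation}\label{kappa}
\kappa=\max\Big\{0,\ \frac{2|\alpha|+\alpha_*-3}2,\ \max_{(i,j)\text{ singular}}\frac{7\alpha_i+4\alpha_j+3\alpha_k-6}4\Big\}.
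\end{equation}

\begin{thm}\label{th2}
Let $d=2$, and let $\Gamma$ be closed with non-vanishing Gaussian curvature. For every $\delta>0$,
$$
\eps^{1-2\Delta-\kappa}\lesssim\A_\eps\lesssim\eps^{1-2\Delta-\kappa-\delta}.
$$
If $p,q,r\ge2$, then $\A_\eps\sim\eps^{3/4-2\Delta}$.
\end{thm}

For the sphere $|\xi|^2+|\eta|^2=1$ the singular pairs are $(1,2)$ and $(2,1)$. The ellipsoid $|\xi|^2+|\eta|^2+|\xi+\eta|^2=1$ has none. At $(p,q,r)=(2,2,\frac43)$, the optimal powers of $\eps$ are therefore $\frac{15}{16}$ for the first and $1$ for the second.

\subsubsection{Arbitrary hypersurfaces}

\begin{thm}\label{thgen}
For every $\Gamma$, we have $\eps^{1-d\Delta}\lesssim\A_\eps\lesssim\eps^{1-d\Delta-\alpha_*}$. The upper bound is attained by a piece of hyperplane.
\end{thm}

Theorems \ref{thnc} and \ref{thgen} are the elementary part of the paper. They hold for $d=1$ as well, where they give the exponents of \cite{BG} in the ranges treated there. The comparison with Theorem \ref{thmain} shows a difference with that case: in higher dimension, curvature gains a power of $\eps$ even when there is no characteristic point.

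Some questions are left open. We do not remove the $\delta$ in Theorem \ref{th2}. For an indefinite second fundamental form, we do not determine the optimal power when $d=2$, nor when $d=3$ and an exponent is less than $2$. Finally, we do not study what is gained from tangential smoothness of the symbol, which is the class $\mathcal N^\Gamma_\eps$ of \cite{BG}.

\subsection{Applications}

\subsubsection{Bilinear restriction-extension}

\begin{cor}\label{correst}
Under the assumptions of Theorem \ref{thmain}, inequality \eqref{trace} holds. Moreover, $B_{b\,d\sigma_\Gamma}$ maps $L^p\times L^q$ to $L^{r'}$ for all $1\le p,q,r\le2$ and all $b\in L^\infty(\Gamma)$.
\end{cor}

\subsubsection{Bochner-Riesz means and singular symbols}

\begin{cor}\label{corbr}
Let $d\ge3$, and let $\Gamma$ be closed with non-vanishing Gaussian curvature. Let $m$ be compactly supported and smooth off $\Gamma$, with $|\partial^\gamma m|\lesssim\operatorname{dist}(\cdot,\Gamma)^{a-|\gamma|}$ for $|\gamma|\le2d+1$. If $a>d\Delta-1$, then $B_m$ maps $L^p\times L^q$ to $L^{r'}$. In particular, the characteristic function of the domain enclosed by $\Gamma$ is a bounded multiplier when $\Delta<1/d$.
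\end{cor}

\section{Notations and preliminaries}

\subsection{Notations}

The Fourier transform is unitary, and we drop powers of $2\pi$. Implicit constants do not depend on $\eps$, which is small. We identify $\R^{2d}$, with its measure and distance, with
$$\Pi=\{z=(\xi_1,\xi_2,\xi_3):\ \xi_1+\xi_2+\xi_3=0\}.$$
Then $\int B_m(f_1,f_2)f_3=\int_\Pi m\prod_i\widehat f_i(\xi_i)$. The kernel of $\pi_i$ is the range of $E_i:\R^d\to\Pi$, where
$$
E_1w=(0,w,-w),\qquad E_2w=(-w,0,w),\qquad E_3w=(w,-w,0).
$$
Define $\nu_i(z)\in\R^d$ by $\nu_i(z)\cdot w=d\phi(z)(E_iw)$. We have $\sum E_i=0$ and $\sum\nu_i=0$, and at most one $\nu_i$ vanishes at a given point. The set $C_i$ is $\Gamma\cap\{\nu_i=0\}$, and the transversal points are those where $\nu_1\wedge\nu_2\neq0$. The letters $a,b,c$, used as indices, always denote a permutation of $1,2,3$.

\subsection{A trilinear restriction constant}

Let $\alpha\in[0,\frac12]^3$ and $1/\bar p_i=1-\alpha_i$. For the $\alpha$ of the introduction, $\bar p_i=\min(p_i,2)$. For bounded $\Omega\subset\Pi$, let $S_\alpha(\Omega)$ be the best constant in
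$$
\int_\Omega\prod_i|\widehat f_i(\xi_i)|\le S_\alpha(\Omega)\prod_i\|f_i\|_{L^{\bar p_i}},
$$
and let $R(\Omega)=S_{(\frac12,\frac12,\frac12)}(\Omega)$.

The constant $S_\alpha(\Omega)$ is subadditive in $\Omega$. It is log-convex in $\alpha$, by the multilinear Riesz-Thorin theorem applied to the forms $\int_\Omega b\prod\widehat f_i$ with $|b|\le1$. For $\Omega$ in a fixed ball, Bernstein's inequality shows that it is monotone: $S_\alpha\lesssim S_{\alpha'}$ if $\alpha_i\le\alpha_i'$ for all $i$. We measure the fibers of $\Omega$ by
$$
\mu_i(\Omega)=\sup_z|\{w\in\R^d:\ z+E_iw\in\Omega\}|,
$$
so that $\int_\Omega|F(\xi_i)|\le\mu_i\|F\|_{L^1}$.

\begin{lem}\label{fibers}
We have $R(\Omega)\le\min_i\mu_i^{1/2}$, and
$$
S_\alpha(\Omega)\lesssim\begin{cases}|\Omega|^{1-|\alpha|}\prod_i\mu_i^{\alpha_i}&\text{if }|\alpha|\le1,\\[2pt]
R(\Omega)^{2|\alpha|-2}\prod_i\mu_i^{\alpha_i+1-|\alpha|}&\text{if }|\alpha|\ge1.\end{cases}
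$$
\end{lem}

\begin{proof}
For the first bound, separate one function from the other two by Cauchy-Schwarz. The case $|\alpha|\le1$ follows from the H\"older and Hausdorff-Young inequalities. If $|\alpha|\ge1$, put $t=2|\alpha|-2$ and write $\alpha=t(\frac12,\frac12,\frac12)+(1-t)\alpha'$. Then $\alpha'\in[0,\frac12]^3$ and $|\alpha'|=1$, and we interpolate.
\end{proof}

The next lemma is the double Cauchy-Schwarz argument that Koch and Steinerberger \cite{KS} used in the transversal setting.

\begin{lem}\label{CS}
For every permutation $(a,b,c)$,
$$
R(\Omega)^2\le\sup_{z,z'\in\Pi}\big|\{w\in\R^d:\ z+E_aw\in\Omega,\ z'-E_bw\in\Omega\}\big| .
$$
\end{lem}

\begin{proof}
Let $F_i\geq0$, and let $\Omega_{\xi_c}$ be the fiber of $\Omega$ above $\xi_c$. Cauchy-Schwarz in the fiber and then in $\xi_c$ gives
$$
\Big(\int_\Omega F_1F_2F_3\Big)^2\le\|F_c\|_{L^2}^2\int\Big(\int_{\Omega_{\xi_c}}F_a^2(\xi_a)\,d\xi_a\Big)\Big(\int_{\Omega_{\xi_c}}F_b^2(\xi_b')\,d\xi_b'\Big)d\xi_c .
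$$
Integrate in $\xi_c$ first, with $\xi_a$ and $\xi_b'$ fixed. Since $\pi_cE_a=-\pi_cE_b=\pm\mathrm{Id}$, the admissible $\xi_c$ form a set of the kind appearing in the statement.
\end{proof}

\subsection{Reduction to the restriction constant}

For $p=q=2\le r$ the following reduction is essentially in \cite{KMT}; see also \cite{KMT2}. We give a proof for all exponents.

\begin{prop}\label{reduction}
Under \eqref{sub},
$\ \eps^{-d\Delta}S_\alpha(\Gamma_{\eps/2})\lesssim\A_\eps\lesssim\eps^{-d\Delta}S_\alpha(\Gamma_\eps)$.
\end{prop}

\begin{proof}
Dilating the frequencies by $1/\eps$ multiplies $\A_\eps$ by $\eps^{d(1-\sum1/p_i)}$ and $S_\alpha$ by $\eps^{d(|\alpha|-2)}$. As $\sum1/p_i+|\alpha|=3-\Delta$, it suffices to treat $\eps=1$, with constants independent of the compact set $\Gamma$.

\step{The upper bound.} Take $\chi\in C_0^\infty(\R^d)$ with $\sum_{k\in\Z^d}\chi(\cdot-k)=1$, and put $g_{i,k}=\chi f_i(\cdot+k)$. Then
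$$
\int m\prod_i\widehat f_i=\sum_{k_1,k_2,k_3}\int e^{-i[(k_1-k_3)\cdot\xi_1+(k_2-k_3)\cdot\xi_2]}\,m\prod_i\widehat{g_{i,k_i}}(\xi_i).
$$
Integrate by parts $2d+1$ times. The derivatives of $m$ are bounded and supported in $\Gamma_1$, and a derivative of $\widehat{g_{i,k}}$ multiplies $g_{i,k}$ by a coordinate. Since $\bar p_i\le p_i$ and the $g_{i,k}$ have a fixed compact support, each term is at most
$$
C(1+|k_1-k_3|+|k_2-k_3|)^{-2d-1}S_\alpha(\Gamma_1)\prod_i\|g_{i,k_i}\|_{L^{p_i}} .
$$
The sequence $(\|g_{i,k}\|_{L^{p_i}})_k$ has $\ell^{p_i}$ norm $O(\|f_i\|_{L^{p_i}})$. We sum in $k_3$ by H\"older's inequality and \eqref{sub}, and then in the two differences.

\step{The lower bound.} Fix $t=(t_1,t_2,t_3)\in\Pi$. Let $k$ run over the integer points of $\Pi$ such that $t+k\in\Gamma_{1/2}$, and let $|b_k|\le1$. Take $\Phi$ smooth, supported in $B(0,\frac12)$ and equal to $1$ on $B(0,\frac14)$. A fixed multiple of $\sum b_k\Phi(\cdot-t-k)$ belongs to $\mathcal M_1^\Gamma$. Test it on the functions $\chi(x)e^{it_i\cdot x}P_i(x)$, where $P_i=\sum_j u_i(j)e^{ij\cdot x}$ is a trigonometric polynomial, and $\widehat\chi\ge0$ is now a bump at the origin supported in $B(0,\frac18)$. This gives
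\begin{equation}\label{periodic}
\Big|\sum_kb_k\prod_iu_i(k_i)\Big|\lesssim\A_1\prod_i\|P_i\|_{L^{p_i}(\mathbb T^d)} .
\end{equation}

Suppose $p_1>2$, and write the sum as $\sum_ju_1(j)v(j)$. We may multiply $b_k$ by arbitrary signs depending on $k_1$. By duality, $\|\sum\pm v(j)e^{-ij\cdot x}\|_{L^{p_1'}}$ is thus bounded by $C\A_1\|P_2\|_{L^{p_2}}\|P_3\|_{L^{p_3}}$ for all signs. By Khintchine's inequality, so is $\|v\|_{\ell^2}$. Hence \eqref{periodic} holds with $p_1$ replaced by $2$. Repeating the argument, we replace every $p_i$ by $\bar p_i$.

Now let $\widehat f_i\in C_0^\infty$. Take $u_i(j)=\widehat f_i(t_i+j)$, and choose $b_k$ so that all the terms in \eqref{periodic} are non-negative. The function $h_i(t_i)=\|P_i\|_{L^{\bar p_i}(\mathbb T^d)}$ is $\Z^d$-periodic. By Poisson summation, $|P_i(x)|$ is a constant multiple of $|\sum_jf_i(x+2\pi j)e^{-2\pi ij\cdot t_i}|$. Since $\bar p_i\le2$, Minkowski's inequality and Parseval's identity give
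$$
\|h_i\|_{L^2([0,1]^d)}\lesssim\Big\|\Big(\sum_j|f_i(\cdot+2\pi j)|^2\Big)^{1/2}\Big\|_{L^{\bar p_i}(\mathbb T^d)}\le\|f_i\|_{L^{\bar p_i}} .
$$
Integrating \eqref{periodic} over $(t_1,t_2)\in[0,1]^{2d}$, we obtain
$\int_{\Gamma_{1/2}}\prod|\widehat f_i|\lesssim\A_1\prod\|h_i\|_{L^2}\lesssim\A_1\prod\|f_i\|_{L^{\bar p_i}}$.
\end{proof}

\section{Necessary conditions}

\begin{prop}\label{lower}
Write $S=S_\alpha(\Gamma_{\eps/2})$.
\begin{itemize}
\item[(i)] For every $\Gamma$, $S\gtrsim\eps$.
\item[(ii)] For the unit ball of the hyperplane $\{\xi_i\cdot\e_1=0\}$, $S\gtrsim\eps^{1-\alpha_i}$. For that of the non-characteristic hyperplane $\{(\xi_1-\xi_2)\cdot\e_1=0\}$, $S\gtrsim\eps^{2-|\alpha|}$.
\item[(iii)] In the setting of Theorem \ref{th2}, $S\gtrsim\eps^{1-\kappa}$.
\item[(iv)] Let $d=3$, and let $\Gamma$ be the part in the unit ball of
$$\{(x,y)\in\R^3\times\R^3:\ x_1+x_2x_3+y_1y_3+y_2^2=0\}.$$
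Its Gaussian curvature does not vanish, and $R(\Gamma_{\eps/2})\gtrsim\eps^{7/8}$.
\end{itemize}
\end{prop}

\begin{proof}
For a rectangular box $Q$ there is $f$ with $\widehat f\ge\chi_Q$, $\widehat f$ supported in the double of $Q$, and $\|f\|_{L^{\bar p_i}}\lesssim|Q|^{\alpha_i}$. Thus, if $G\subset\Gamma_{\eps/2}$ and $\pi_iG\subset Q_i$, then $S\gtrsim|G|\prod|Q_i|^{-\alpha_i}$. Taking $G=\Gamma_{\eps/2}$ proves (i) and the first part of (ii). For the second part, take the subset where all the $\xi_i\cdot\e_1$ are $O(\eps)$. It has measure $\sim\eps^2$.

\step{Proof of (iii).} For $z_0\in C_i$, let $G(z_0)=\Gamma_{\eps/2}\cap B(z_0,\eps^{1/2})$, a set of measure $\sim\eps^{5/2}$. On it we have $|d\phi(z_0)(z-z_0)|\lesssim\eps$, and $d\phi(z_0)$ factors through $\pi_i$. So $\pi_iG(z_0)$ lies in a rectangle with sides $O(\eps^{1/2})$ and $O(\eps)$. The other two projections lie in squares of side $O(\eps^{1/2})$. Therefore $S\gtrsim\eps^{5/2-|\alpha|-\alpha_i/2}$, which accounts for the second term in \eqref{kappa}.

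Next suppose that $(1,2)$, say, is singular, so that $\pi_2$ kills the tangent to $C_1$ at some $z_0$. Then $\pi_1$ is an immersion of $C_1$ near $z_0$. Choose $\sim\eps^{-1/4}$ points $z_l\in C_1$ within $\eps^{1/4}$ of $z_0$, at mutual distances at least $3\eps^{1/2}$. Let $G=\bigcup G(z_l)$, so $|G|\sim\eps^{9/4}$. By Taylor's formula, $\pi_2G$ lies in a square of side $O(\eps^{1/2})$, and $\pi_3G$ in a rectangle with sides $O(\eps^{1/4})$ and $O(\eps^{1/2})$.

Let $f_1$ be the sum of the functions attached to the rectangles containing the sets $\pi_1G(z_l)$. The doubles of these rectangles have bounded overlap. Hence $\|f_1\|_{L^1}\lesssim\eps^{-1/4}$ and $\|f_1\|_{L^2}\lesssim\eps^{5/8}$, which gives $\|f_1\|_{L^{\bar p_1}}\lesssim\eps^{(7\alpha_1-1)/4}$. We conclude that
$$
S\gtrsim\eps^{\frac94-\frac{7\alpha_1-1}4-\alpha_2-\frac34\alpha_3}=\eps^{1-\frac14(7\alpha_1+4\alpha_2+3\alpha_3-6)} .
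$$

\step{Proof of (iv).} The hypersurface is the graph of a non-degenerate quadratic form. For a small constant $c_0$, let
\begin{align*}
G_1&=\{|x_1+x_2x_3|\le c_0\eps,\ |x_2|\le c_0\eps^{1/2},\ |x_3|\le c_0\eps^{1/4}\},\\
G_2&=\{|y_1|\le c_0\eps^{3/4},\ |y_2|\le c_0\eps^{1/2},\ |y_3|\le c_0\eps^{1/4}\}.
\end{align*}
Then $G_1\times G_2\subset\Gamma_{\eps/2}$ and $G_1\subset2G_2$. Taking for $\widehat f_1,\widehat f_2,\widehat f_3$ the characteristic functions of $G_1$, $G_2$, $3G_2$ gives $R\gtrsim|G_1|^{1/2}\sim\eps^{7/8}$.
\end{proof}

\section{The local-$L^2$ case}\label{secL2}

When $p,q,r\ge2$, the constant to be estimated is $R(\Gamma_\eps)$. By compactness and subadditivity we may replace $\Gamma_\eps$ by
$$\Omega^\eps=\{z\in U:\ |\phi(z)|\le\eps\},$$
where $U$ is a small ball centered at some $z_0\in\Gamma$, with radius independent of $\eps$. We write $o(1)$ for quantities that tend to $0$ with this radius, uniformly in the other parameters. We shall often use that a map on a ball whose differential is $o(1)$-close to a fixed invertible matrix is bi-Lipschitz.

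In Lemma \ref{CS} we may translate $w$ so that $z,z'\in U$, and then $w=o(1)$. If $z_0$ is transversal, the functions $\phi(z+E_aw)$ and $\phi(z'-E_bw)$ have independent gradients. Therefore
\begin{equation}\label{transv}
R(\Omega^\eps)\lesssim\eps\qquad\text{if $z_0$ is transversal.}
\end{equation}

\subsection{Coordinates near a non-transversal point}

Assume from now on that $z_0$ is not transversal and that the Gaussian curvature does not vanish there. After a rotation of $\R^d$, we have $\nu_i(z_0)=\ell_i\e_1$, where $\sum\ell_i=0$ and at most one $\ell_i$ is zero. Put $n=d-1$ and identify $\e_1^\perp$ with $\R^n$. Let $\T$ be the tangent space at $z_0$. It contains the three spaces $E_i\R^n$. Let $H$ be the Hessian of $\phi$ at $z_0$, which is non-degenerate on $\T$.

Choose a permutation with $\ell_b\ne0$. Define on $U$ real functions $\beta,s$ and $\R^n$-valued functions $\omega,\zeta$ by
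$$
\nu_b=\beta\,(1,\omega),\qquad\nu_a=s\,\nu_b+\beta\,(0,\zeta).
$$
Both $\omega$ and $\zeta$ vanish at $z_0$. We have $|\beta|\sim1$, $|\nu_1\wedge\nu_2|\sim|\zeta|$ and $|\nu_a|\sim|s|+|\zeta|$. Put $X=\ell_bE_a-\ell_aE_b$; up to its sign, $X$ does not depend on the permutation. Differentiating at $z_0$, we get for $v\in\T$ and $w\in\R^n$
\begin{equation}\label{diff}
\ell_b\,d\omega(v)\cdot w=H(v,E_bw),\qquad\ell_b^2\,d\zeta(v)\cdot w=H(v,Xw).
\end{equation}

Fix $z,z'\in U$ and $|t|\le\eps$. The equation $\phi(z'-E_bw)=t$ can be solved as $w=(g(y),y)$, with $y$ in a small ball $B\subset\R^n$. Set
$$
P(y)=z+E_aw,\quad Q(y)=z'-E_bw,\quad\psi=\phi(P),\quad W=\omega(P)-\omega(Q).
$$
All these functions have uniformly bounded derivatives. Since $\nabla g=-\omega(Q)$, we have $dP=E_a+o(1)$ and $dQ=-E_b+o(1)$, and
\begin{equation}\label{grad}
\nabla\psi=\beta(P)\big(\zeta(P)+s(P)W\big).
\end{equation}
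Lemma \ref{CS} and integration in $t$ give, for $\Omega\subset\Omega^\eps$,
\begin{equation}\label{Y}
R(\Omega)^2\lesssim\eps\sup_{z,z',t}|Y|,\qquad Y=\{y\in B:\ P(y),Q(y)\in\Omega\}\subset\{|\psi|\le\eps\}.
\end{equation}

\subsection{Definite second fundamental form}

\begin{prop}\label{definite}
If $H$ is definite on $\T$, then $R(\Omega^\eps)\lesssim\eps$ for $d\ge3$, and $R(\Omega^\eps)\lesssim\eps^{3/4}$ for $d=2$.
\end{prop}

\begin{proof}
Two of the three numbers $\ell_i$ have a non-negative product. So we may choose the permutation with $\ell_b\neq0$ and $\ell_a/\ell_b\ge0$. Differentiating the equation for $g$ twice gives $\nabla^2g=\ell_b^{-1}H(E_b\cdot,E_b\cdot)+o(1)$. Hence, on $\R^n$,
\begin{equation}\label{hess}
\nabla^2\psi=H(E_a\cdot,E_a\cdot)+\frac{\ell_a}{\ell_b}H(E_b\cdot,E_b\cdot)+o(1),
\end{equation}
and $\pm\psi$ is uniformly convex. Use polar coordinates $(\varrho,\vartheta)$ centered at the minimum point of $\pm\psi$ in $\overline B$. Along each ray we have $\pm\partial_\varrho\psi\gtrsim\varrho$. If $n\ge2$, then $\varrho^{n-1}\lesssim|\partial_\varrho\psi|$, so $|\{|\psi|\le\eps\}|\lesssim\eps$. If $n=1$, this measure is $O(\eps^{1/2})$. We conclude by \eqref{Y}.
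\end{proof}

\subsection{A dyadic decomposition}

Let $\theta$ and $\lambda$ range over the numbers $2^j\eps^{1/2}$, $j\ge0$. Let $\Omega_{\theta,\lambda}$ be the part of $\Omega^\eps$ where
$$
\theta\le\max(|\nu_1\wedge\nu_2|,\eps^{1/2})<2\theta,\qquad\lambda\le\max(\min_i|\nu_i|,\eps^{1/2})<2\lambda .
$$
These sets do not depend on the permutation, and they are empty unless $\theta\lesssim\lambda\lesssim1$. If $z_0$ is not characteristic, then $\lambda\sim1$. Put $\lambda_a=\lambda$ if $\ell_a=0$, and $\lambda_a=1$ otherwise. On $\Omega_{\theta,\lambda}$ we have, for a large constant $C_0$,
\begin{equation}\label{sizes}
\begin{aligned}
&|\zeta|\lesssim\theta,&&\text{and }\ |\zeta|\sim\theta\ \text{ if }\theta>\eps^{1/2};\\
&|s|\lesssim\lambda_a,&&\text{and }\ |s|\sim\lambda_a\ \text{ if }\lambda_a\ge C_0\theta.
\end{aligned}
\end{equation}

\begin{lem}\label{colour}
The set $\Omega_{\theta,\lambda}$ is a union of $O(1)$ sets $\Omega$ for which, on $Y$,
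$$
\lambda_a|W|\lesssim|\nabla\psi|+\theta,\qquad\text{and}\qquad|\nabla\psi|\gtrsim\theta\ \text{ if }\theta>\eps^{1/2}.
$$
\end{lem}

\begin{proof}
The first inequality follows from \eqref{grad} and \eqref{sizes} if $\lambda_a\ge C_0\theta$, and from $|W|\le1$ otherwise.

For the second, let $A$ be a large integer. Tile $\R^n$ by cubes of side $\theta/(A\lambda_a)$, and color them by their position modulo $A^2$. Split $\Omega_{\theta,\lambda}$ according to the color of the cube containing $\omega(z)$. On $Y$, there are then two possibilities. Either $|W|\lesssim\theta/(A\lambda_a)$, and so $|s(P)W|\le\frac12|\zeta(P)|$. Or $|W|\gtrsim A\theta/\lambda_a$; this forces $\lambda_a\ge C_0\theta$, and so $|s(P)W|\ge2|\zeta(P)|$. In both cases \eqref{grad} gives $|\nabla\psi|\gtrsim\theta$.
\end{proof}

Fix one of these sets $\Omega$. For dyadic $\rho$ with $\theta\le\rho\lesssim1$, let $Y_\rho$ be the part of $Y$ where $\rho\le|\nabla\psi|+\theta<2\rho$. For every cube $I$ of side $\theta$,
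\begin{equation}\label{cube}
|Y_\rho\cap I|\lesssim\eps\,\theta^{n-1}/\rho .
\end{equation}
Indeed, if $\rho\sim\theta=\eps^{1/2}$, the right side is comparable to $|I|$. Otherwise $|\nabla\psi|\gtrsim\rho$ on $Y_\rho$. Cut $I$ into $O(1)$ smaller cubes. On each one that meets $Y_\rho$, some partial derivative of $\psi$ stays $\gtrsim\rho$ in absolute value, and we integrate in that direction.

Consequently, if $Y_\rho$ can always be covered by $M_\rho$ cubes of side $\theta$, then
\begin{equation}\label{count}
R(\Omega)^2\lesssim\eps^2\theta^{d-2}\sum_\rho\frac{M_\rho}\rho .
\end{equation}

\subsection{Arbitrary signature}

Orthogonal complements are taken in $\T$ with respect to $H$. Define
$$
V=(X\R^n)^\perp,\qquad N=\{w\in\R^n:\ E_iw\in V\text{ for all }i\},\qquad k=\dim N .
$$
We have $\dim V=d$ and $E_1N\oplus E_2N\subset V$, so
$$k\le d/2.$$
The space $(E_1\R^n+E_2\R^n)^\perp$ is a line $\R v_0$. By \eqref{diff}, $V$ is the kernel of $d\zeta$ in $\T$, and $\R v_0$ is the kernel of $d\omega$ in $V$. Call the index $i$ \emph{exceptional} if $v_0\in E_iN$. This notion does not depend on the permutation, and at most one index is exceptional. Write $\Lambda=\log(2+1/\theta)$.

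\begin{lem}\label{key}
Let $\ell_b\neq0$ and $R=R(\Omega_{\theta,\lambda})$.
\begin{itemize}
\item[(i)] If $c$ is not exceptional, then $R^2\lesssim\eps^2\lambda_a^{-k}\theta^{d-2-\max(k,1)}\Lambda$.
\item[(ii)] If $c$ is not exceptional and $(d,k)=(4,2)$, then $R^2\lesssim\eps^2\lambda_a^{-2}\theta\Lambda$.
\item[(iii)] If $c$ is exceptional and $\ell_c=0$, then $R^2\lesssim\eps^2\lambda\,\theta^{d-2-\max(k,2)}\Lambda$.
\end{itemize}
\end{lem}

\begin{proof}
Up to $o(1)$, the differential of $y\mapsto(\zeta(P),\zeta(Q))$ is $(d\zeta\,E_a,-d\zeta\,E_b)$, whose kernel is $N$. Select $n-k$ components of this map whose limiting differentials have common kernel $N$, and denote them collectively by $\varsigma$. On $Y$ we have $|\varsigma|\lesssim\theta$. Up to $o(1)$, the differential of $W$ is $-d\omega\,E_c$. On $Y_\rho$ we have $|W|\lesssim\rho/\lambda_a$, by Lemma \ref{colour}.

\step{Proof of (i).} Here $d\omega\,E_c$ is injective on $N$. So $\varsigma$ and $k$ suitable components of $W$ form a bi-Lipschitz map. This gives $M_\rho\lesssim(\rho/(\lambda_a\theta))^k$, and we apply \eqref{count}.

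\step{Proof of (iii).} Now $\lambda_a=1$, and the kernel of $d\omega\,E_c$ on $N$ is the line spanned by $w_0$, where $E_cw_0=v_0$. The function $(\nu_c(P)-\nu_c(Q))\cdot\e_1$ is $O(\lambda)$ on $Y$. Up to $o(1)$, its derivative in the direction $w_0$ is $-H(v_0,E_c\e_1)$. This number is not zero. Indeed, since $\ell_c=0$, the vector $E_c\e_1$ and the space $E_1\R^n+E_2\R^n$ span $\T$, and $H$ is non-degenerate. So this function, $\varsigma$, and $k-1$ components of $W$ form a bi-Lipschitz map. This gives $M_\rho\lesssim(\rho/\theta)^{k-1}\lambda/\theta$, and we apply \eqref{count}.

\step{Proof of (ii), step 1: a non-degenerate form.} By counting dimensions, $V=E_1N\oplus E_2N$. The radical of $H|_V$ is $V\cap X\R^n=XN$, and it contains $v_0$. If $\ell_c$ were $0$, then $X$ would be a multiple of $E_c$, and $c$ would be exceptional. So $\ell_b$ and $\ell_c$ are both non-zero, and each of $E_bN$, $E_cN$ is a complement of $XN$ in $V$. By \eqref{diff}, the form
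\begin{equation}\label{form}
(w,w')\mapsto d\omega(E_cw)\cdot w'=\ell_b^{-1}H(E_cw,E_bw')
\end{equation}
is non-degenerate on $N$.

\step{Proof of (ii), step 2: slicing.} Here $n=3$ and $\varsigma$ is scalar. Use $(u,\varsigma)$ as coordinates, where $u$ is the Euclidean projection of $y$ on $N$. The matrix $J=\partial y/\partial u$ is $o(1)$-close to the inclusion of $N$. Put $\widetilde W=J^TW$. Since $W=o(1)$ and \eqref{form} is non-degenerate, the map $y\mapsto(\varsigma,\widetilde W)$ is bi-Lipschitz. Applying $J^T$ to \eqref{grad} and using \eqref{sizes} as in Lemma \ref{colour}, we find
$$
\lambda_a|\widetilde W|\lesssim|\nabla_u\psi|+\theta\qquad\text{on }Y.
$$

The part of $Y$ where $|\nabla_u\psi|\le\theta$ is therefore covered by $O(\lambda_a^{-2})$ cubes of side $\theta$. By \eqref{cube}, its measure is $O(\eps\theta\lambda_a^{-2})$.

Consider next the part where $|\nabla_u\psi|\sim\rho\ge\theta$, and fix $\varsigma$. The slice is covered by $O(\lambda_a^{-2})$ squares of side a small multiple of $\rho$. On each square that meets the slice, a partial derivative of $\psi$ in $u$ stays $\gtrsim\rho$, so the square contributes area $O(\eps)$. We integrate over $|\varsigma|\lesssim\theta$ and sum over the $O(\Lambda)$ dyadic values of $\rho$. This gives $|Y|\lesssim\eps\theta\lambda_a^{-2}\Lambda$, and \eqref{Y} concludes.
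\end{proof}

\begin{prop}\label{indefinite}
We have $R(\Omega^\eps)\lesssim\eps$ if $d\ge4$, and $R(\Omega^\eps)\lesssim\eps^{7/8}|\log\eps|^2$ if $d=3$.
\end{prop}

\begin{proof}
Recall that $k\le d/2$. By (i) and (ii) of Lemma \ref{key}, a non-exceptional $c$ gives
\begin{equation}\label{B}
R(\Omega_{\theta,\lambda})^2\lesssim\eps^2\Lambda\times\begin{cases}\theta\lambda_a^{-d}&\text{if }d\ge4,\\ \lambda_a^{-1}&\text{if }d=3.\end{cases}
\end{equation}
Suppose first that no exceptional index $j$ has $\ell_j=0$. Then we can choose a non-exceptional $c$ with $\ell_a\ell_b\neq0$, and \eqref{B} holds with $\lambda_a=1$.

Otherwise, let $j$ be exceptional with $\ell_j=0$. A permutation with $a=j$ gives \eqref{B} with $\lambda_a=\lambda$. A permutation with $c=j$ gives, by (iii), the bound $\eps^2\Lambda\lambda$ if $d\ge4$, and $\eps^2\Lambda\lambda/\theta$ if $d=3$. We take the smaller of the two bounds.

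In all cases, $R(\Omega_{\theta,\lambda})^2\lesssim\eps^2\Lambda\theta^{1/(d+1)}$ if $d\ge4$, and $R(\Omega_{\theta,\lambda})^2\lesssim\eps^2\Lambda\theta^{-1/2}$ if $d=3$. For each $\theta$ there are $O(\Lambda)$ values of $\lambda$. It remains to sum over $\eps^{1/2}\le\theta\lesssim1$.
\end{proof}

\section{Particular points in dimension two}\label{sec2}

In this section $d=2$, and $\Gamma$ is closed with non-vanishing curvature, so that $H$ is definite on $\T$. The sets $C_i$ are non-empty, as one sees by maximizing a linear function of $\xi_i$ on $\Gamma$. At a point of $C_i$, the differential $d\nu_i$ is invertible on $\ker\pi_i\subset\T$. Hence $C_i$ is a smooth curve, with tangent line $\T\cap\ker d\nu_i$.

We keep the notations of Section \ref{secL2} at a non-transversal point $z_0$, and write
$$\Omega=\Omega_{\theta,\lambda},\qquad\tau=\theta/\lambda\lesssim1 .$$
The vector $X\e_2$ lies in the span of any two of the vectors $E_i\e_2$. Since $H$ is definite, $H(E_i\e_2,X\e_2)$ vanishes for at most one $i$. It does not vanish if $\ell_i=0$, for then $X$ is a multiple of $E_i$. We may thus number the frequencies so that
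$$
\ell_2\ell_3\ne0,\qquad H(E_i\e_2,X\e_2)\ne0\ \text{ for }i=1,3 .
$$
We call $z_0$ \emph{singular} if $\ell_1=0$ and $d\nu_1(E_2\e_2)=0$. In that case $E_2\e_2$ is tangent to $C_1$, so the pair $(1,2)$ is singular.

\begin{lem}\label{fib2}
We have $R(\Omega)\lesssim\eps(\tau\lambda)^{-1/2}$, $\mu_1(\Omega)\lesssim\eps\tau$ and $\mu_3(\Omega)\lesssim\eps\tau\lambda$. If $z_0$ is not singular, then also $\mu_2(\Omega)\lesssim\eps\lambda$.
\end{lem}

\begin{proof}
With the permutation used in \eqref{hess}, $\psi$ is a function of one variable with $|\psi''|\sim1$. Lemma \ref{colour} then gives $|Y|\lesssim\eps/\theta$ if $\theta>\eps^{1/2}$. If $\theta=\eps^{1/2}$, the same bound was found in Proposition \ref{definite}. By \eqref{Y}, this proves the estimate for $R$.

From now on take $(a,b)=(1,3)$. Let $i\in\{1,3\}$ with $\ell_i\ne0$. By \eqref{diff}, $(\phi,\zeta)$ are coordinates on the fibers of $\pi_i$, so $\mu_i\lesssim\eps\theta$. If $\ell_1\ne0$, then $\lambda\sim1$ and $\mu_2\lesssim\eps$, and the proof is complete.

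Assume $\ell_1=0$. If $z_0$ is not singular, then $\phi$ and a component of $\nu_1$ are coordinates on the fibers of $\pi_2$, so $\mu_2\lesssim\eps\lambda$. It remains to bound $\mu_1$. On a fiber $w\mapsto z+E_1w$, the Hessian of $\phi$ is close to the definite matrix $D$ of $H(E_1\cdot,E_1\cdot)$. The argument of Proposition \ref{definite}, in two variables, gives $\mu_1\lesssim\eps$. This suffices if $\lambda\lesssim\theta$.

If $\lambda$ is much larger than $\theta$, use $(s,\zeta)$ as coordinates on the fiber. Their differential is $\ell_3^{-1}D+o(1)$, and therefore
$$
\partial_s\phi=\nu_1\cdot\partial_sw=s\big(\ell_3^2\,\e_1\cdot D^{-1}\e_1+o(1)\big)+O(|\zeta|).
$$
So $|\partial_s\phi|\sim\lambda$ on the two rectangles where $|s|\sim\lambda$ and $|\zeta|\lesssim\theta$. Integrating first in $s$ gives $\mu_1\lesssim\eps\theta/\lambda$.
\end{proof}

At a singular point we need the planar restriction theorem \cite{Z,Sj}. It states that for a compact smooth arc $\gamma\subset\R^2$ with non-vanishing curvature,
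\begin{equation}\label{restr}
\|\widehat f\|_{L^v(\gamma)}\lesssim\|f\|_{L^u(\R^2)}\qquad\text{if }1\le u<\tfrac43,\ \ 1\le v\le\tfrac{u'}3 .
\end{equation}
The constant is uniform for convex arcs of bounded length whose curvature is bounded from below.

\begin{lem}\label{points}
Let $z_0$ be singular and $\delta>0$. Then $S_\alpha(\Omega)\lesssim\eps^{1-\delta}\tau^{A}\lambda^{A'}$ in each of the following five cases:
$$
\begin{array}{c|ccccc}
\alpha&(\frac12,\frac12,\frac12)&(\frac12,0,\frac12)&(\frac14,\frac12,\frac14)&(\frac12,\frac12,\frac16)&(\frac16,\frac12,\frac12)\\[3pt]\hline
(A,A')&(-\frac12,-\frac12)&(1,\frac12)&(\frac12,\frac34)&(\frac12,0)&(\frac12,\frac12)
\end{array}
$$
\end{lem}

\begin{proof}
The first two columns follow from Lemmas \ref{fib2} and \ref{fibers}. For the others, write $F_i=|\widehat f_i|$ and normalize each $f_i$ in the relevant space.

Since $\ell_2\ne0$ and $H(E_2\e_2,E_2\e_2)\neq0$, the level sets of $\phi$ in a fiber of $\pi_2$ are arcs with curvature $\sim1$. The fiber $\Omega_{\xi_2}$ lies in the union of the levels $|t|\le\eps$. So, for $(u,v)$ as in \eqref{restr} and $i=1,3$,
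\begin{equation}\label{fibrestr}
\int_{\Omega_{\xi_2}}F_i^v\lesssim\eps\|f_i\|_{L^u}^v .
\end{equation}

\step{The last two points.} Cauchy-Schwarz and \eqref{fibrestr} with $(u,v)=(\frac65,2)$ give
$$
\int_\Omega F_1F_2F_3\le\|F_2\|_{L^2}\Big(\int_\Omega F_1^2\Big)^{1/2}\sup_{\xi_2}\Big(\int_{\Omega_{\xi_2}}F_3^2\Big)^{1/2}\lesssim(\eps\mu_1)^{1/2}.
$$
This is the fourth column. Exchanging the roles of $F_1$ and $F_3$ gives $(\eps\mu_3)^{1/2}$, which is the fifth.

\step{The point $(\frac14,\frac12,\frac14)$.} Let $z(t)$ parametrize $C_1$, with $z(0)=z_0$ and $z'(0)=E_2\e_2$. Then $\pi_1z'(0)\ne0$. Along $C_1$ the form $d\phi$ factors through $\pi_1$, so it defines a normal to the curve $\pi_1C_1$. As $d\phi(z'')=-d^2\phi(z',z')\neq0$, this curve has non-vanishing curvature near $\pi_1z_0$.

Since $(\phi,\nu_1)$ is a submersion, each $z\in\Omega$ is within $O(\lambda)$ of a point $z_1\in C_1$. By Taylor's formula, $|d\phi(z_1)(z-z_1)|\lesssim\eps+\lambda^2\lesssim\lambda^2$. Hence $\pi_1\Omega$ lies within $O(\lambda^2)$ of $\pi_1C_1$. Normalize $f_1$ in $L^u$ with $u<\frac43$, and apply \eqref{restr} to the translates of this curve in the direction $\e_1$. We get
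$$
\int_\Omega F_1^{4/3}\le\mu_1\int_{\pi_1\Omega}F_1^{4/3}\lesssim\eps\tau\lambda^2 .
$$
Now use H\"older's inequality in the fiber and in $\xi_2$, then \eqref{fibrestr} and Hausdorff-Young:
\begin{align*}
\int_\Omega F_1F_2F_3&\le\|F_2\|_{L^2}\Big(\int\Big(\int_{\Omega_{\xi_2}}F_1^{4/3}\Big)^3d\xi_2\Big)^{1/4}\Big(\int_\Omega F_3^4\Big)^{1/4}\\
&\lesssim(\eps^2\cdot\eps\tau\lambda^2)^{1/4}\mu_3^{1/4}\lesssim\eps\,\tau^{1/2}\lambda^{3/4}.
\end{align*}
This is the desired bound at $(\alpha_1,\frac12,\frac14)$ for every $\alpha_1<\frac14$. Take $\alpha_1$ close to $\frac14$ and interpolate with the first column, given a small weight. By monotonicity we reach $(\frac14,\frac12,\frac14)$, at the price of $\eps^{-\delta}$.
\end{proof}

\section{Interpolation and proofs of the theorems}

By Proposition \ref{reduction}, each theorem is a statement about $S_\alpha$. All the lower bounds are in Proposition \ref{lower}. It remains to bound $S_\alpha(\Omega^\eps)$ from above near each $z_0\in\Gamma$.

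\begin{proof}[Proof of Theorems \ref{thnc} and \ref{thgen}]
Choose the permutation so that $\nu_b$ and $\nu_c$ do not vanish on $U$. Then $|\Omega^\eps|$, $\mu_b$ and $\mu_c$ are $O(\eps)$, while $\mu_a\lesssim1$. Lemma \ref{fibers} gives $R\lesssim\eps^{1/2}$, and then $S_\alpha\lesssim\eps^{1-\alpha_a}$ in both of its cases. If $z_0$ is not characteristic, then also $\mu_a\lesssim\eps$, and the lemma gives $S_\alpha\lesssim\eps^{1-(|\alpha|-1)_+}$. If $z_0$ is transversal, then $S_\alpha\lesssim R\lesssim\eps$ by monotonicity and \eqref{transv}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thmain} and \ref{th3}]
We have $S_\alpha\lesssim R$. Apply \eqref{transv} at the transversal points, and Proposition \ref{definite} or \ref{indefinite} at the other points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
If $p,q,r\ge2$, then $\kappa=\frac14$, and the bound without loss is Proposition \ref{definite}. For general exponents, the transversal points are handled by \eqref{transv}. Near any other point there are $O(|\log\eps|^2)$ pieces $\Omega=\Omega_{\theta,\lambda}$. Recall that $\tau,\lambda\lesssim1$ and $\tau\lambda\ge\eps^{1/2}$. It therefore suffices to prove
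\begin{equation}\label{goal}
S_\alpha(\Omega)\lesssim\eps^{1-\delta}\tau^A\lambda^{A'}\qquad\text{for some }A,A'\ge-2\kappa .
\end{equation}

\step{Non-singular points.} If $|\alpha|\ge1$, Lemmas \ref{fibers} and \ref{fib2} give
$$
S_\alpha(\Omega)\lesssim\eps\,\tau^{3-2|\alpha|-\alpha_2}\lambda^{3-2|\alpha|-\alpha_1},
$$
which is \eqref{goal}. If $|\alpha|\le1$, they give $S_\alpha(\Omega)\lesssim\eps$.

\step{Singular points.} Put $x_i=\frac12-\alpha_i$ and $x=\min(x_1,x_3)$. Give the last four columns of Lemma \ref{points} the weights
$$
2x_2,\qquad4x,\qquad3(x_3-x),\qquad3(x_1-x),
$$
and let $t$ be their sum. Suppose that $t\le1$, and give the first column the weight $1-t$. The barycenter is $\alpha$, and interpolation yields the exponents
\begin{align*}
A&=-\tfrac12+3x_2+4x+3|x_1-x_3|\ \ge\ -\tfrac12+2x_1+3x_2+2x_3=3-2|\alpha|-\alpha_2,\\
A'&=-\tfrac12+2x_2+5x+\tfrac32(x_3-x)+3(x_1-x).
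\end{align*}
If $x_1\ge x_3$, then $A'=3-2|\alpha|-\alpha_1$. If $x_1\le x_3$, then $A'=\frac12(6-7\alpha_1-4\alpha_2-3\alpha_3)$. Since the pair $(1,2)$ is singular, \eqref{goal} holds in both cases.

If $t>1$, replace each $x_i$ by $x_i/t$. This increases $\alpha$ to a convex combination of the last four columns, where $A,A'\ge0$. Then \eqref{goal} follows by monotonicity.
\end{proof}

\section{Proofs of the applications}

\begin{proof}[Proof of Corollary \ref{correst}]
We have shown that $S_\alpha(\Gamma_\eps)\lesssim\eps$ for all $\alpha$. For Schwartz functions $f_i$, divide by $\eps$ and let $\eps\to0$. This gives
$$
\int_\Gamma\prod_i|\widehat f_i(\xi_i)|\,d\sigma_\Gamma\lesssim\prod_i\|f_i\|_{L^{p_i}}\qquad\text{for }1\le p_i\le2 ,
$$
which contains both assertions.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corbr}]
Use a smooth dyadic partition of unity in the distance to $\Gamma$. It writes $m=m_0+\sum_{j\ge j_0}2^{-ja}m_j$ off $\Gamma$, where a fixed multiple of each $m_j$ belongs to $\mathcal M^\Gamma_{2^{-j}}$, and $m_0\in C_0^\infty$. The series converges in $L^1$ because $a>-1$. The operator $B_{m_0}$ is bounded under \eqref{sub}. By Theorem \ref{thmain}, the other terms have norms $O(2^{-j(a+1-d\Delta)})$, and these are summable.
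\end{proof}

\end{document}
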